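\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nl}{\operatorname{nl}}
\newcommand{\NB}{\operatorname{NB}}

\begin{document}

\title[Nonlinearity of APN functions]{Sidon Sets and the Nonlinearity of APN Functions in Even Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlet has asked for a lower bound on the nonlinearity of an arbitrary almost perfect nonlinear (APN) function on $\F_2^n$. We prove that for every even $n$ the nonlinearity is at least $(2^{n/2}-4)/10$, and so grows exponentially with $n$. This follows from a new bound for Sidon sets in $\F_2^{4k-1}$, or equivalently for double-error-correcting linear codes with the redundancy of the Preparata codes. The bound lowers the sphere-packing bound by a constant multiple of its square root. We also obtain a quantitative form of Nyberg's theorem on perfect nonlinear functions. The proofs compare the count of additive quadruples with a congruence satisfied by Fourier coefficients on subspaces. Odd dimensions are not covered.
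\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A function $F:\F_2^n\to\F_2^n$ is called almost perfect nonlinear (APN) if the equation
$$F(x+a)+F(x)=b$$
has at most two solutions whenever $a\ne0$. Such functions offer the best possible resistance to differential cryptanalysis. Resistance to linear cryptanalysis is measured by the nonlinearity $\nl(F)$, the least Hamming distance between an affine function and a component $v\cdot F$ with $v\neq 0$. It is natural to ask how far the first property forces the second. The problem of finding a general lower bound for the nonlinearity of APN functions has been emphasized by Carlet (see \cite{Ca15} and \cite{Ca21}).

Good bounds are available for special classes. For $n\ge3$, quadratic APN functions have nonlinearity at least $2^{n-2}$, and APN power functions have nonlinearity $(1-o(1))2^{n-1}$ (see \cite{Ca21}). Much less is known in general. Carlet showed that the nonlinearity is positive for $n\geq 3$. Czerwinski and Pott (\cite{CP24}, \cite{CP25}) improved on this by means of upper bounds for Sidon sets, which go back to the work of Brouwer and Tolhuizen (\cite{BT93}) on linear codes. These upper bounds differ from the elementary counting bound by a bounded amount. Consequently, the lower bounds that they give for $\nl(F)$ are absolute constants, and we know of no better general bound in the literature.

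In this paper we prove an exponential lower bound in every even dimension. The starting point is the fourth moment of the Fourier transform, used in this subject by Chabaud and Vaudenay (\cite{CV95}). It shows that a Sidon set of nearly maximal size has Fourier coefficients of nearly constant modulus. If the modulus were exactly a power of two, a parity argument of Nyberg (\cite{Ny91}) would give a contradiction. Our observation is that this parity argument tolerates large errors, because the errors on a subspace add in $\ell^2$ rather than in $\ell^1$.

We first fix the notation. For a real-valued function $g$ on $\F_2^N$, put
$$\widehat g(\xi)=\sum_{x\in\F_2^N}g(x)(-1)^{x\cdot\xi}.$$
A set and its indicator function are denoted by the same letter, and $H^\perp$ is the orthogonal complement of a subspace $H$. The letter $k$ always denotes a positive integer, and we set
$$\mu=2^k,\qquad \langle t\rangle=\min_{j\in\Z}\,|t-(2j+1)\mu|.$$
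Thus $\langle t\rangle$ is the distance from $t$ to the nearest odd multiple of $\mu$. Since $|t^2-\mu^2|=\big||t|-\mu\big|\,(|t|+\mu)$, we have
\begin{equation}\label{dist}
\langle t\rangle\le\big||t|-\mu\big|\le\frac{|t^2-\mu^2|}{\mu}\quad\mbox{for all}\quad t\in\mathbb R.
\end{equation}

\section{The nonlinearity problem and statement of results}

A set $S\subset\F_2^N$ is a Sidon set if no four distinct elements of $S$ have sum zero. The sums of pairs of distinct elements of $S$ are then distinct and nonzero, which gives the counting bound
\begin{equation}\label{counting}
\binom{|S|}{2}\le 2^N-1.
\end{equation}
Suppose that a binary linear code has length $\ell$, redundancy $N$ and minimum distance at least five. Then the columns of a parity check matrix, together with $0$, form a Sidon set of size $\ell+1$, and (\ref{counting}) is the sphere-packing bound.

For a function $F:\F_2^n\to\F_2^m$, define
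$$\delta_F(a,b)=\big|\{x\in\F_2^n:F(x+a)+F(x)=b\}\big|,$$
and define $\nl(F)$ as in the introduction. The derivative imbalance of Carlet and Ding (\cite{CD07}) is
$$\NB(F)=\sum_{a\ne0}\ \sum_{b\in\F_2^m}\big(\delta_F(a,b)-2^{n-m}\big)^2.$$
The function $F$ is called perfect nonlinear if $\NB(F)=0$.

\subsection{Sidon sets and linear codes}

When $N=4k-1$, the inequality (\ref{counting}) says that $|S|\le4^k$.

\begin{theorem}\label{sidon}
If $S$ is a Sidon set in $\F_2^{4k-1}$, then
$$|S|\le4^k-\frac{2^k-4}{10}.$$
\end{theorem}

\begin{remark}
These are the redundancies at which nonlinear codes essentially meet the sphere-packing bound. For $k\ge2$, the punctured Preparata code (\cite{Pr68}) has length $4^k-1$, minimum distance five and redundancy $4k-1$. Brouwer and Tolhuizen (\cite{BT93}) proved that no linear code has these parameters. Theorem \ref{sidon} shows that a shortened Preparata code has at least twice as many words as any linear code of the same length $\ell$ and minimum distance at least five, throughout the range
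$$4^k-1-\frac{2^k-4}{10}<\ell\le4^k-1.$$
\end{remark}

\subsection{APN functions}

\begin{theorem}\label{apn}
If $n$ is even and $F:\F_2^n\to\F_2^n$ is APN, then
$$\nl(F)\ge\frac{2^{n/2}-4}{10}.$$
\end{theorem}

No assumption is made on the algebraic degree or the structure of $F$.

\begin{remark}
Theorem \ref{apn} does not determine the least possible nonlinearity. The known APN functions have nonlinearity of order $2^n$, and we do not prove that this is always so. We also prove nothing for odd $n$. Our argument needs the typical modulus $2^{n/2}$ of a Fourier coefficient to be an integral power of two. The same requirement is responsible for the restriction on the dimension in Theorem \ref{sidon}.
\end{remark}

\subsection{Functions beyond Nyberg's bound}

Nyberg (\cite{Ny91}) proved that there is no perfect nonlinear function from $\F_2^n$ to $\F_2^m$ when $m>n/2$. Lower bounds for $\NB(F)$ were studied in \cite{CD07} and \cite{FFWC19}. The next theorem shows that in this range $\NB(F)$ is exponentially large when $n$ is even. It also extends Theorem \ref{apn}, with a smaller constant, to functions with fewer outputs.

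\begin{theorem}\label{nyberg}
Let $n\geq 2$ be even and let $F:\F_2^n\to\F_2^m$. If $m\ge n/2+1$, then
\begin{equation}\label{ny1}
\NB(F)\ge2^{3n/2-1}.
\end{equation}
If $n/2+2\le m\le n$ and $\delta_F(a,b)\le2^{n-m+1}$ for all $a\ne0$ and all $b$, then
\begin{equation}\label{ny2}
\nl(F)\ge2^{m-n/2-4}.
\end{equation}
\end{theorem}

\begin{remark}
By Nyberg's theorem, every space of components of dimension $n/2+1$ contains a nonzero member that is not bent. Pott, Pasalic, Muratovi\'c-Ribi\'c and Bajri\'c (\cite{PPMB18}) used this to bound the number of bent components. We average over subspaces in a similar way, but we measure the size of the deviation on each subspace. Counting the components that are not bent would not give (\ref{ny1}), since such a component may differ from a bent function at a single point.
\end{remark}

\subsection{Outline of this paper}

Section 3 recalls the Fourier identities that we need. Section 4 contains the main estimate, Lemma \ref{key}, and the proof of Theorem \ref{sidon}. Theorem \ref{apn} is deduced in Section 5, and Theorem \ref{nyberg} is proved in Section 6.

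\section{The classical Fourier identities}

The facts in this section are standard consequences of the orthogonality of characters. For a set $S\subset\F_2^N$ we have
\begin{equation}\label{moments}
\sum_\xi\widehat S(\xi)^2=2^N|S|,\qquad
\sum_\xi\widehat S(\xi)^4=2^N\,\big|\{(x,y,z,t)\in S^4:x+y=z+t\}\big|.
\end{equation}
For a function $g$ on $\F_2^N$, a subspace $H$ and a point $y$, the Poisson summation formula reads
\begin{equation}\label{poisson}
\sum_{\xi\in H}(-1)^{y\cdot\xi}\,\widehat g(\xi)=|H|\sum_{x\in y+H^\perp}g(x).
\end{equation}

\begin{lemma}\label{variance}
Let $S\subset\F_2^N$ be a Sidon set of size $s$. For every real number $Q$,
$$\sum_{\xi\ne0}\big(\widehat S(\xi)^2-Q\big)^2=2^N\big(3s^2-2s-2Qs+Q^2\big)-(s^2-Q)^2.$$
\end{lemma}

\begin{proof}
If $x+y=z+t$ with $x,y,z,t\in S$, then two of the four elements are equal, and hence so are the other two. There are $3s^2-2s$ such quadruples. Now expand the square, apply (\ref{moments}), and remove the term $\xi=0$, at which $\widehat S(0)=s$.
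\end{proof}

For $F:\F_2^n\to\F_2^m$, let $G_F=\{(x,F(x)):x\in\F_2^n\}$ be the graph of $F$. Its Fourier transform is
$$W(u,v)=\widehat{G_F}(u,v)=\sum_{x\in\F_2^n}(-1)^{u\cdot x+v\cdot F(x)}.$$

\begin{lemma}\label{imbalance}
We have
$$\NB(F)=2^{-n-m}\sum_{v\ne0}\ \sum_{u\in\F_2^n}\big(W(u,v)^2-2^n\big)^2.$$
\end{lemma}

\begin{proof}
Put $C_v(a)=\sum_b\delta_F(a,b)(-1)^{v\cdot b}$. Then $C_0(a)=C_v(0)=2^n$ for all $a$ and $v$. Parseval's identity in the variable $b$ gives
$$\sum_b\big(\delta_F(a,b)-2^{n-m}\big)^2=2^{-m}\sum_{v\ne0}C_v(a)^2.$$
On the other hand, $W(u,v)^2-2^n=\sum_{a\ne0}C_v(a)(-1)^{u\cdot a}$, so that
$$\sum_u\big(W(u,v)^2-2^n\big)^2=2^n\sum_{a\ne0}C_v(a)^2.$$
Summing the first identity over $a\ne0$ and the second over $v\ne0$ proves the lemma.
\end{proof}

\section{Proof of the estimate for Sidon sets (Theorem \ref{sidon})}

The proof rests on the following lemma.

\begin{lemma}\label{key}
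Let $g:\F_2^N\to\Z$, and let $H$ be a subspace of $\F_2^N$ of dimension $k+1$. Then
$$\big\langle\widehat g(0)\big\rangle^2\le\sum_{\xi\in H\setminus\{0\}}\big\langle\widehat g(\xi)\big\rangle^2.$$
\end{lemma}

We postpone its proof to the end of this section and first derive the theorem. Let $N=4k-1$ and $Q=\mu^2=4^k$, so that $2^N=Q^2/2$. Write
$$s=|S|=Q-w.$$
By (\ref{counting}) we have $w\ge0$, and our goal is to show that $w\ge(\mu-4)/10$. This is clear if $k\le2$ or $w>\mu$. We therefore assume that $k\ge3$ and $0\le w\le\mu$.

We begin by showing that the nonzero frequencies satisfy
\begin{equation}\label{small}
2^{-N}\sum_{\xi\ne0}\big\langle\widehat S(\xi)\big\rangle^2\le4w+2.
\end{equation}
Observe that
$$\frac{s^2-Q}{Q}=Q-2w-1+\frac{w^2}{Q}\ge Q-2w-1\ge0$$
and that
$$3s^2-2s-2Qs+Q^2=2Q^2-4Qw+3w^2-2Q+2w.$$
Since $2^{-N}=2/Q^2$, Lemma \ref{variance} yields
\begin{align*}
2^{-N}\sum_{\xi\ne0}\big(\widehat S(\xi)^2-Q\big)^2
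&\le2Q^2-4Qw+3w^2-2Q+2w-2(Q-2w-1)^2\\
&=4Qw+2Q-5w^2-6w-2\\
&\le Q(4w+2).
\end{align*}
Together with (\ref{dist}), this proves (\ref{small}).

The zero frequency behaves differently. The number $Q=\mu\cdot\mu$ is an even multiple of $\mu$, and $0\le w\le\mu$. Hence
\begin{equation}\label{large}
\big\langle\widehat S(0)\big\rangle=\langle Q-w\rangle=\mu-w.
\end{equation}

Now apply Lemma \ref{key} with $g=S$, and average over all subspaces $H$ of dimension $k+1$. Such a subspace has $2\mu$ elements, and $2\mu\le2^N$. By symmetry, the proportion of these subspaces that contain a given nonzero $\xi$ is
$$\frac{2\mu-1}{2^N-1}\le\frac{2\mu}{2^N}.$$
It follows from (\ref{small}) and (\ref{large}) that
$$(\mu-w)^2\le\frac{2\mu}{2^N}\sum_{\xi\ne0}\big\langle\widehat S(\xi)\big\rangle^2\le2\mu(4w+2).$$
The left-hand side is at least $\mu^2-2\mu w$. Dividing by $\mu$, we obtain $\mu\le10w+4$, which proves Theorem \ref{sidon}.

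\subsection{Proof of Lemma \ref{key}}

For each $\xi\in H$, write
$$\widehat g(\xi)=\mu+2\mu j(\xi)+e(\xi),\qquad j(\xi)\in\Z,\qquad|e(\xi)|=\big\langle\widehat g(\xi)\big\rangle\le\mu.$$
Fix $y\in\F_2^N$. Since $g$ takes integer values and $|H|=2\mu$, the formula (\ref{poisson}) shows that
$$\sum_{\xi\in H}(-1)^{y\cdot\xi}\,\widehat g(\xi)\equiv0\pmod{2\mu}.$$
The constant term $\mu$ contributes either $0$ or $\mu|H|$ to this sum, and the terms $2\mu j(\xi)$ contribute a multiple of $2\mu$. Thus, if we set
$$T(y)=\sum_{\xi\in H\setminus\{0\}}(-1)^{y\cdot\xi}e(\xi),$$
then $T(y)\equiv-e(0)\pmod{2\mu}$. Because $|e(0)|\le\mu$, the number $-e(0)$ has the least absolute value in its residue class modulo $2\mu$. Therefore
$$|T(y)|\ge|e(0)|\quad\mbox{for all}\quad y\in\F_2^N.$$
Squaring and averaging over $y$, we conclude by orthogonality that
$$e(0)^2\le2^{-N}\sum_{y\in\F_2^N}T(y)^2=\sum_{\xi\in H\setminus\{0\}}e(\xi)^2.$$
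This completes the proof of the lemma.

\begin{remark}
Recovering the value at a point from the other values on a random subspace through that point is a familiar device in the testing of Reed--Muller codes (\cite{AKKLR05}). In our setting it loses very little. Let $N>k$, let $V$ be a subspace of dimension $k$, and put $g=\mu\{0\}-V$. Then $\widehat g=0$ on $V^\perp$ and $\widehat g=\mu$ elsewhere. Equality holds in Lemma \ref{key} whenever $H$ meets $V^\perp$ in a line. Moreover, $\langle\widehat g\rangle^2$ has mean $\mu$, while the lemma guarantees a mean of at least $\mu/2$. Thus the exponent in Theorem \ref{sidon} cannot be improved by strengthening the lemma for general integer-valued $g$.
\end{remark}

\section{Proof of the nonlinearity estimate (Theorem \ref{apn})}

We use the standard connection between APN functions and Sidon sets (see \cite{CCZ98} and \cite{CP25}). Let $n=2k$, and let $F$ be APN. Suppose that four distinct points $(x_i,F(x_i))$ of the graph $G_F$ had sum zero. Then all four $x_i$ would solve the equation
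$$F(x+a)+F(x)=F(x_1)+F(x_2),\qquad a=x_1+x_2\ne0,$$
which is impossible. Hence $G_F$ is a Sidon set in $\F_2^{2n}$.

By the definition of the nonlinearity, there are $u,v\in\F_2^n$ with $v\ne0$, and $c\in\F_2$, such that
$$u\cdot x+v\cdot F(x)=c$$
for exactly $2^n-\nl(F)$ values of $x$. In other words, an affine hyperplane of $\F_2^{2n}$ contains $2^n-\nl(F)$ points of $G_F$. A translation does not change the sum of four vectors. We may therefore move this hyperplane to the origin and identify it with $\F_2^{2n-1}=\F_2^{4k-1}$. Theorem \ref{sidon} now gives
$$4^k-\nl(F)\le4^k-\frac{2^k-4}{10},$$
as required.

\section{Proof of the estimates beyond Nyberg's bound (Theorem \ref{nyberg})}

Let $n=2k$, so that $2^n=\mu^2$. We first prove (\ref{ny1}). Let $\mathcal H$ be the family of subspaces of $\F_2^n\times\F_2^m$ that have dimension $k+1$ and meet $\F_2^n\times\{0\}$ only in the origin. This family is nonempty because $m\ge k+1$. Since $W(0,0)=2^n$ is an even multiple of $\mu$, we have $\langle W(0,0)\rangle=\mu$. Lemma \ref{key}, applied to $g=G_F$, gives
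\begin{equation}\label{each}
\mu^2\le\sum_{(u,v)\in H\setminus\{0\}}\big\langle W(u,v)\big\rangle^2\quad\mbox{for all}\quad H\in\mathcal H.
\end{equation}
Consider the maps $(u,v)\mapsto(u+Lv,Av)$, where $L$ is linear and $A$ is linear and invertible. They preserve $\mathcal H$ and act transitively on the pairs $(u,v)$ with $v\ne0$. Hence the proportion of the members of $\mathcal H$ that contain a given pair of this kind is
$$\frac{2\mu-1}{2^n(2^m-1)}\le\frac{2\mu}{2^{n+m}}.$$
Averaging (\ref{each}) over $\mathcal H$, and then using (\ref{dist}) and Lemma \ref{imbalance}, we find that
$$\mu^2\le\frac{2\mu}{2^{n+m}}\sum_{v\ne0}\sum_u\big\langle W(u,v)\big\rangle^2\le\frac{2\mu}{\mu^2}\,\NB(F).$$
Thus $\NB(F)\ge\mu^3/2$, which is (\ref{ny1}).

We turn to (\ref{ny2}). Put $\delta=2^{n-m+1}$ and $w=\nl(F)$. Composing $F$ with an invertible linear map of $\F_2^m$, or adding an affine map to $F$, changes neither the hypothesis nor $\nl(F)$. We may therefore assume that $F=(F',f)$, where $F':\F_2^n\to\F_2^{m-1}$ and the Boolean function $f$ takes the value $1$ at exactly $w$ points.

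For $a\ne0$ and $b\in\F_2^{m-1}$, let
$$d(a,b)=\delta_{F'}(a,b)-\delta=\delta_F\big(a,(b,0)\big)+\delta_F\big(a,(b,1)\big)-\delta.$$
Then $\sum_bd(a,b)=0$ for every $a\ne0$, and the hypothesis implies that
$$-\delta\le d(a,b)\le\delta_F\big(a,(b,1)\big)\le\delta.$$
The positive and negative parts of $d$ have the same total, so
\begin{align*}
\sum_{a\ne0}\sum_b|d(a,b)|&\le2\sum_{a\ne0}\sum_b\delta_F\big(a,(b,1)\big)\\
&=2\,\big|\{(x,x'):f(x)\ne f(x')\}\big|=4w(2^n-w).
\end{align*}
It follows that
$$\NB(F')=\sum_{a\ne0}\sum_bd(a,b)^2\le4\delta w\,2^n.$$
Since $m-1\ge n/2+1$, the estimate (\ref{ny1}) applies to $F'$, and we obtain
$$w\ge\frac{2^{3n/2-1}}{4\delta\,2^n}=2^{m-n/2-4}.$$
This proves (\ref{ny2}) and completes the proof of Theorem \ref{nyberg}.

\end{document}
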